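# SU(5) unification of the Yukawa couplings of all three families in a stable SUSY vacuum

Claude

*Autonomous unpublished manuscript*

## Abstract

Supersymmetric threshold corrections can reconcile the minimal $SU(5)$ relation $Y_d=Y_e^T$ with the measured fermion masses, but the known three-family solutions make the electroweak vacuum metastable. We show that this can be avoided with $SU(5)$-symmetric soft terms. If the scalars of one $\bar{\bf 5}$ are very heavy, their two-loop effect on the running allows sleptons and right-handed up squarks to be much heavier than the left-handed and down-type squarks. The $\mu\tan\beta$ corrections can then be large enough to repair all three mass relations, with squark $A$-terms that vanish at the SUSY scale. At leading order we construct solutions with exact unification, and we prove that the electroweak vacuum is the global minimum of their full tree-level potential. A typical solution has $\tan\beta=30$, a gluino and sbottoms at 10 TeV, and the lightest squarks near 3.6 TeV.

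## 1 Introduction

The minimal Yukawa sector of $SU(5)$ equates the couplings of down-type quarks and charged leptons at the unification scale. In the MSSM this fails by about 30% for the third family, and by factors of 4.3 and 2.5, in opposite directions, for the other two. The usual remedy enlarges the Yukawa sector [1]. Alternatively, one can use the finite corrections that arise when the superpartners decouple [2, 3], some of which grow with $\tan\beta$ [4].

Díaz-Cruz, Murayama and Pierce [5] pursued this with flavor-violating $A$-terms. Enkhbat [6] unified all three families with large flavor-diagonal $A$-terms, accepting a long-lived false vacuum. Iskrzyński [7] updated that scenario after the Higgs discovery, and found the condition for absolute stability violated by two orders of magnitude. Bajc, Lavignac and Mede [8] also satisfied the proton decay bound using a very heavy spectrum, again in a metastable vacuum.

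The closest earlier work is by Iskrzyński and Kowalska [9], who replaced the large diagonal $A$-terms by flavor mixing. Their three-family solutions still need off-diagonal $A$-terms that destabilize the vacuum. They left open whether the conflict between unification and stability can be eliminated.

Here we eliminate it, keeping the MSSM field content and $SU(5)$ boundary conditions for all soft terms. The ingredients are known separately:

- Correcting $m_s$ with the $\mu\tan\beta$ term and a heavier sbottom was discussed in Ref. [6].
- Sfermion mixing can feed a third-family mass into a lighter family [9, 10].
- Heavy scalars lower the other squared masses at two loops [11].

The last effect is usually treated as a danger. We use it to remove the instability that a large $\mu$ would otherwise cause.

Section 2 collects the threshold corrections, the running of the soft masses and a sufficient condition for stability. Section 3 constructs the solutions and discusses their spectrum, and Section 4 concludes. The Appendix contains the stability proof and the renormalization group (RG) bounds. All calculations are analytic, apart from one elementary quadrature.

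## 2 Radiative corrections to fermion masses and the MSSM vacuum

We work at leading order, in the following sense.

1. Soft terms run at one loop, supplemented by the two-loop terms proportional to the one very large squared mass $\Lambda^2$. These terms act above the scale $\Lambda$. As in Ref. [8], CKM mixing is neglected in the running, and so are the light Yukawa couplings.
2. All $\tan\beta$-enhanced one-loop corrections are included at the matching scale $Q_0=10$ TeV.
3. Stability refers to the tree-level potential with parameters at $Q_0$.

We take $\tan\beta=30$ and $M_G=2\times10^{16}$ GeV, and **measure masses in units of 10 TeV**. The rounded inputs at $Q_0$ are [12, 13]

$$
\alpha_{1,2,3}^{-1}=(56.0,\ 32.0,\ 13.9),\qquad h_t=0.77,\quad h_b=0.0121,\quad h_\tau=0.0102,
$$
$$
h_s/h_b=0.0195,\qquad h_b/h_d=1020, \tag{1}
$$

where $h_f$ are the Standard Model Yukawa couplings. A universal gaugino mass $M_{1/2}=0.507$ gives $M_{1,2,3}=(0.238,\ 0.435,\ 1)$.

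### 2.1 The SUSY threshold corrections

We set the squark trilinear couplings to zero at $Q_0$, so the higgsino–stop loop is not enhanced. The sign of the higgsino mass is chosen so that the gluino loop lowers the quark masses, and $\mu$ denotes its modulus.

Let $P_q$ and $P_d$ project onto the eigenspaces of $m_Q^2$ and $m_D^2$ with eigenvalues $q$ and $d$. The standard corrections [4, 14] can be written as

$$
\frac{Y_d^{\rm SM}}{\cos\beta}=\sum_{q,d}r(q,d)\,P_dY_dP_q,\qquad r(q,d)=1+w(q)-G(q,d), \tag{2}
$$

with

$$
\begin{aligned}
G(q,d)&=\mu\tan\beta\left[c_3M_3I(q,d,M_3^2)-\tfrac19c_1M_1I(q,d,M_1^2)-\tfrac13c_1M_1I(d,M_1^2,\mu^2)\right],\\
w(q)&=\mu\tan\beta\left[c_2M_2I(q,M_2^2,\mu^2)+\tfrac16c_1M_1I(q,M_1^2,\mu^2)\right].
\end{aligned}\tag{3}
$$

Here $c_3=2\alpha_3/3\pi$, $c_2=3\alpha_2/8\pi$, $c_1=3\alpha_1/20\pi$, and

$$
I(a,b,c)=\int_0^\infty\frac{p\,dp}{(p+a)(p+b)(p+c)}=\frac{f(a/c)-f(b/c)}{a-b},\qquad f(u)=\frac{u\ln u}{u-1}. \tag{4}
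$$

The charged-lepton couplings are multiplied by $1+\eta_\ell$, where

$$
\eta_\ell=\mu\tan\beta\Big\{c_2M_2I(m_L^2,M_2^2,\mu^2)-c_1M_1\big[I(m_L^2,m_E^2,M_1^2)+\tfrac12I(m_L^2,M_1^2,\mu^2)-I(m_E^2,M_1^2,\mu^2)\big]\Big\}. \tag{5}
$$

Our solutions will have $m_L^2,m_E^2>16$ and $\mu\le1.3$. The bound $I(a,b,c)\le\ln(a/c)/(a-c)$ then gives $|\eta_\ell|<0.012$.

Define $r_i=h_i/(y_i\cos\beta)$ for $i=d,s,b$, where $y_i$ are the MSSM couplings. Without thresholds, two-loop running from 10 TeV gives at $M_G$ [13]

$$
y_e/y_d=0.408\pm0.007,\qquad y_\mu/y_s=4.31\pm0.06,\qquad y_\tau/y_b=1.334\pm0.014 .
$$

Up to the factors $1+\eta_\ell$, unification therefore requires $r_d=r_d^*\simeq2.45$ and $r_s=r_s^*\simeq0.232$.

For the third family, the value $1/1.334=0.750$ is raised slightly, because a larger $y_b$ enhances its own running. Let $y_{b,0}$ be the coupling without thresholds, for which $\int y_{b,0}^2\,d\ln Q\simeq2$. With $y_b\simeq1.3\,y_{b,0}$, the relative shift is $(3/16\pi^2)\int(y_b^2-y_{b,0}^2)\,d\ln Q\simeq0.03$. Hence $r_b^*\simeq0.77$.

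To avoid relying on these precise values, we solve the problem for all targets in the ranges

$$
2.2\le r_d^*\le2.7,\qquad 0.21\le r_s^*\le0.26,\qquad 0.75\le r_b^*\le0.80. \tag{6}
$$

In these ranges $y_b(Q_0)<0.49$.

### 2.2 Soft masses for unification without large A-terms

The following argument shows the obstacle, although the construction does not depend on it. Since $m_{H_u}^2\simeq-\mu^2$, the direction in which a sneutrino cancels the $D$-term of $H_u$ is unstable unless $m_L^2\gtrsim\mu^2$ [15]. One-loop running from $SU(5)$ boundary conditions gives $m_L^2+m_E^2<m_Q^2+m_D^2$ for a light family. Equation (4) implies $M_3I(q,d,M_3^2)\le(q+d)^{-1/2}$. The flavor-diagonal gluino correction is thus at most about $c_3\tan\beta=0.46$, while $m_s$ needs $0.77$.

The sum rule is reversed if one $\bar{\bf 5}$ of scalars has a very large mass $\Lambda$. With $t=\ln(Q/Q_0)$, the RG equations [16] become

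$$
\frac{dm_i^2}{dt}=({\rm Yukawa})-\frac2\pi\sum_aC_a^i\alpha_aM_a^2+\frac{3Y_i\alpha_1}{10\pi}S+\theta(Q-\Lambda)\frac{\Lambda^2}{4\pi^2}\Big[\sum_aC_a^i\alpha_a^2+\frac35Y_i\alpha_1\sigma\Big]. \tag{7}
$$

Here $C_a^i$ are the Casimirs, $Y_i$ is the hypercharge, $S={\rm Tr}\,(Ym^2)$, and $\sigma=\frac83\alpha_3-\frac32\alpha_2-\frac16\alpha_1$. The gauge terms integrate to

$$
m_i^2(Q_0)-m_i^2(M_G)\supset-\sum_aC_a^iK_a+Y_i\xi,
$$
$$
K_a=\frac{\Lambda^2}{4\pi^2}\,\alpha_a(\Lambda)\,\alpha_a(M_G)\ln\frac{M_G}{\Lambda}-\frac2{b_a}\left(M_{1/2}^2-M_a^2\right), \tag{8}
$$

with $b_a=(33/5,1,-3)$ and $\xi=[S(Q_0)-S(M_G)]/11$.

We choose $\Lambda=200$ and $m_A=4$, which gives $K_{1,2,3}=(17.6,\ 27.1,\ 51.3)$. We treat $m_Q^2$ and $m_D^2$ at $Q_0$ as inputs. They fix $m_{\bf 10}^2$ and $m_{\bar{\bf 5}}^2$ at $M_G$, and $SU(5)$ then determines the remaining sfermion masses. Their diagonal entries are

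$$
\begin{aligned}
(m_U^2)_{ii}&=(m_Q^2)_{ii}+15.9+z-(I_t-I_b)\,\delta_{i3},\\
(m_E^2)_{ii}&=(m_Q^2)_{ii}+78.5-z+(I_t+I_b-2I_\tau)\,\delta_{i3},\\
(m_L^2)_{ii}&=(m_D^2)_{ii}+46.6+z+(2I_b-I_\tau)\,\delta_{i3},\\
z&\equiv-\tfrac56\xi=14.3+0.0423\,(3I_t-3I_b-I_\tau).
\end{aligned}\tag{9}
$$

The Yukawa integrals $I_f$ are defined in Appendix A.2, where $z$ is also derived. The large positive constants make $U$, $E$ and $L$ heavy even when $Q$ and $D$ are light.

#### 2.2.1 The stability condition

The light fields $Q$ and $D$ have hypercharges of the same sign as $H_u$, so they cannot cancel its $D$-term. Every field that could do so is heavy. The following lemma makes this quantitative.

**Lemma.** *Consider the tree-level MSSM potential with an electroweak stationary point at $v=174$ GeV and $\tan\beta>1$. Suppose the squark trilinears vanish, and the slepton trilinears are $A_eY_e$ with $A_e$ diagonal. Subtract $m_Z^2/2$ from all sfermion squared-mass matrices, and assume that they remain positive. Choose $y$, $m$ and $\gamma$ with*

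$$
y\ge\|Y_d\|,\ \|Y_e\|,\qquad \frac y{m^2}\ge\|m_D^{-1}Y_d\,m_Q^{-1}\|,\qquad 0<\gamma\le1-2\cot^2\beta-\frac{v^2y^2\mu^2}{m^4}.
$$

*Put $M^2=2\mu^2/\gamma$ and $\lambda=2/(9/g'^2+1/g^2)$. If*

$$
m_U^2\ge M^2+\mu^2\cot^2\beta,\quad m_L^2\ge M^2+m^2,\quad m_E^2\ge m^2+\|A_e\|^2,\quad m_A^2\sin^2\beta\ge2M^2+\mu^2, \tag{10}
$$

*and*

$$
y^2\mu^2\le4\gamma m^2\left(\lambda+\sqrt{\lambda^2+\lambda y^2}\right), \tag{11}
$$

*then the electroweak vacuum is the global minimum over all 49 complex scalar fields.*

The proof is in Appendix A.1. Condition (11) involves $\mu$ only through $y\mu$. The strange squarks can therefore be much lighter than $\mu$, because their Yukawa coupling is small.

## 3 Unification in a stable vacuum and its implications

### 3.1 The procedure and the results

In the basis $Y_d={\rm diag}(y_1,y_2,y_3)$, with $y_{1,2,3}=y_{d,s,b}$, we choose at $Q_0$

$$
m_Q^2=x\,\mathbb 1+(1-x)\,n_Ln_L^T,\qquad m_D^2=x\,e_2e_2^T+n_Rn_R^T+\Lambda^2n_\perp n_\perp^T. \tag{12}
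$$

The unit vectors are $e_2=(0,1,0)$, $n_L=(s_L,0,c_L)$, $n_R=(s_R,0,c_R)$ and $n_\perp=(c_R,0,-s_R)$, and we fix $s_L=0.1$.

The sbottoms have mass 1, the strange squarks have mass $\sqrt x$, and the heavy $\bar{\bf 5}$ belongs mostly to the first family. Three parameters remain: $\mu$ will fix $m_b$, $x$ will fix $m_s$, and $s_R$ will fix $m_d$. The matrix $Y_u$ is free and reproduces the up-type masses and the CKM matrix.

**Main result.** *At the order specified in Section 2, and for any targets in the ranges (6), there are values*

$$
1\le\mu\le1.3,\qquad 0.075\le x\le0.2,\qquad 0\le s_R\le0.05, \tag{13}
$$

*and $SU(5)$-symmetric soft terms at $M_G$ with the following properties.*

1. *The relation $Y_d=Y_e^T$ holds exactly at $M_G$, and all down-type quark and charged-lepton masses are reproduced.*
2. *The electroweak vacuum is the global minimum of the tree-level potential.*

We derive the first statement in Section 3.1.1 and the second in Section 3.1.2.

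#### 3.1.1 Parameter choices and the induced corrections

We set the tree-level couplings to their unified values $y_i=h_i/(r_i^*\cos\beta)$. We must show that Eq. (2) returns $r_i=r_i^*$ somewhere in the box (13). Table 1 lists the values of Eq. (3) that we need. The heavy squark has $G(q,\Lambda^2)<2\times10^{-4}$, which is far below all margins, and we drop it.

| $\mu$ | $q=d$ | $w$ | $G$ | $r$ |
|---|---|---|---|---|
| 1.0 | 1 | 0.038 | 0.227 | 0.811 |
| 1.3 | 1 | 0.039 | 0.295 | 0.744 |
| 1.0 | 0.075 | 0.078 | 0.882 | 0.196 |
| 1.3 | 0.2 | 0.063 | 0.747 | 0.316 |
| 1.18 | 1 | 0.038 | 0.268 | 0.771 |
| 1.18 | 0.127 | 0.070 | 0.837 | 0.233 |

*Table 1: Threshold factors on the faces of the box (first four rows) and at the central solution (last two rows).*

**Strange quark.** The second family does not mix, so $r_s=r(x,x)$. This decreases with $\mu$, since the gluino term in $(1-r)/\mu$ is constant and the opposing electroweak terms do not increase. Hence $r_s\le0.196<r_s^*$ on the face $x=0.075$, and $r_s\ge0.316>r_s^*$ on the face $x=0.2$.

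**Bottom quark.** In the $(1,3)$ block, the right-hand side of Eq. (2) is

$$
B=Y_d\,[1+w(m_Q^2)]-n_Rn_R^T\,Y_d\,G(m_Q^2,1). \tag{14}
$$

Throughout the box, $G(1,1)<0.296$ and $0.112<G(x,1)-G(1,1)<0.22$. So $B_{33}/y_3$ differs from $r(1,1)$ by at most $0.22s_L^2$ downward and $0.3s_R^2$ upward. The off-diagonal entries of $B/y_3$ are below $0.015$ and $0.022$, and they shift the larger singular value by less than $0.0005$. Therefore

$$
|r_b-r(1,1)|\le0.003 .
$$

This gives $r_b\ge0.808>r_b^*$ on the face $\mu=1$, and $r_b\le0.747<r_b^*$ on the face $\mu=1.3$.

**Down quark.** Put $H=G(m_Q^2,1)[1+w(m_Q^2)]^{-1}$. The second term of Eq. (14) has rank one, so

$$
\det B=y_1y_3\,[1+w(1)]\,[1+w(x)]\,\big(1-n_R^TY_dHY_d^{-1}n_R\big).
$$

Since $\det B=y_1y_3r_dr_b$, expanding the last factor gives

$$
r_dr_b=[1+w(x)]\,r(1,1)+\frac{y_3}{y_1}\,s_Rc_Rs_Lc_L\,N+\delta,\qquad|\delta|<0.003, \tag{15}
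$$

where

$$
N=[G(x,1)-G(1,1)]\,[1+w(1)]-G(1,1)\,[w(x)-w(1)].
$$

In the box $0<w(x)-w(1)<0.053$, and one finds $N>0.10$. Also $y_3/y_1=1020\,r_d^*/r_b^*\ge1275\,r_d^*$. Equation (15) then gives $r_d<1.2<r_d^*$ on the face $s_R=0$. On the face $s_R=0.05$ it gives $r_d>0.9+0.77\,r_d^*>r_d^*$.

We now use the Poincaré–Miranda theorem [17]: $n$ continuous functions on an $n$-dimensional box have a common zero if each takes opposite signs on its own pair of opposite faces. The three functions $r_i-r_i^*$ satisfy this hypothesis, so a solution exists. The argument allows the targets to vary continuously within (6), so it also covers their small dependence on the spectrum through $\eta_\ell$.

For the central targets, Table 1 and Eq. (15) give

$$
\mu\simeq11.8\ {\rm TeV},\qquad m_{\tilde s}\simeq3.6\ {\rm TeV},\qquad s_R\simeq0.02. \tag{16}
$$

#### 3.1.2 The spectrum and its implications

Appendix A.2 shows that at every point of the box (13) the $SU(5)$ boundary conditions have a unique solution, and that it satisfies

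$$
m_U^2>8,\qquad m_L^2>16,\qquad m_E^2>16,\qquad\|A_e\|<3.2. \tag{17}
$$

It remains to check the Lemma. For the second family,

$$
\frac{y_2}{x}\le\frac{0.0195\times0.80}{0.21\times0.075}\,y_3<y_3 .
$$

In the $(1,3)$ block $m_D^2\ge1$, so

$$
\|m_D^{-1}Y_dm_Q^{-1}\|\le y_3\sqrt{c_L^2+s_L^2/x}+y_1/\sqrt x<1.07\,y_3 .
$$

We may thus take $y=0.49$, $m^2=0.93$ and $\gamma=0.997$, with $\lambda=0.0288$.

Condition (11) becomes $\mu^2\le1.80$, and we have $\mu^2\le1.69$. Conditions (10) hold if $m_U^2\ge3.4$, $m_L^2\ge4.4$, $m_E^2\ge11.3$ and $m_A^2\ge8.5$. These follow from Eq. (17) and $m_A^2=16$. This completes the derivation of the main result.

The central spectrum is shown in Table 2. At $M_G$ all sfermion squared masses are positive. The masses are near 100 TeV, except for the one $\bar{\bf 5}$, which is about twenty times heavier.

| States | Mass at $Q_0$ (TeV) |
|---|---|
| Bino, wino, gluino | 2.4, 4.4, 10 |
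| $\tilde Q_1,\ \tilde Q_2,\ \tilde s_R$ | 3.6 |
| $\tilde Q_3,\ \tilde b_R$ | 10 |
| Higgsinos | 12 |
| Heavy Higgs bosons | 40 |
| Right-handed up squarks | above 28 |
| Sleptons outside the heavy $\bar{\bf 5}$ | above 40 |
| Heavy $\bar{\bf 5}$ ($\tilde d_R,\ \tilde L_1$) | 2000 |

*Table 2: Running masses for the central solution.*

The remaining remarks in this section are estimates and are not part of the main result.

**Flavor.** The first two squark doublets are nearly degenerate, and the second family does not mix in the down sector. This removes the main source of the $K$ and $D$ meson effects found in Ref. [6]. The leading signal is in $B_d$ mixing, where gluino boxes give the operator $(\bar b_Rd_L)(\bar b_Ld_R)$ a coefficient of order $\alpha_3^2s_Ls_R/M_3^2\simeq10^{-7}\,{\rm TeV}^{-2}$. This is close to the limits of $(2\text{–}6)\times10^{-7}\,{\rm TeV}^{-2}$ compiled in Ref. [18].

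**Higgs mass.** The stops are almost unmixed, with a geometric mean mass between 17 and 29 TeV. This is the order of magnitude that gives a Higgs mass near 125 GeV at large $\tan\beta$ [19]. We have not computed the Higgs mass.

**Higher orders.** The two-loop terms from the other sfermions are a few percent of $K_a$. Threshold corrections without $\tan\beta$ enhancement should shift the targets by a few percent, which is why we allowed the ranges (6).

The lightest squark masses result from a cancellation at the $10^{-3}$ level. Loop corrections can shift them substantially, and this must be absorbed into $m_{\bf 10}^2$ and $m_{\bar{\bf 5}}^2$. Their running squared masses also become negative at intermediate scales. No $D$-flat direction is made of these fields alone, because their hypercharges are all positive, but we have not analyzed the loop-corrected potential.

## 4 Conclusions

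Unifying all three Yukawa families through SUSY thresholds does not require a metastable vacuum. At leading order, we obtained exact unification with $SU(5)$-symmetric soft terms, no large $A$-terms, and an electroweak vacuum that is the global minimum of the complete tree-level potential. This answers the question left open in Ref. [9].

One heavy $\bar{\bf 5}$ is what makes this possible. Through two-loop running it lets $L$, $E$ and $U$ lie well above $\mu$ while the strange squarks lie well below it. The $\mu\tan\beta$ term then corrects $m_b$ and $m_s$, and a small 1–3 squark mixing corrects $m_d$.

The price is a heavy and finely tuned spectrum, and we have not performed a global fit to data. As in Refs. [6, 7, 9], dimension-five proton decay [20] must be suppressed by a separate mechanism. The characteristic features of the solutions are light strange squarks, much heavier sleptons, and a contribution to $B_d$ mixing near present sensitivity.

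## A Appendix

### A.1 Proof of the Lemma

Use the gauge symmetry to make $H_u$ purely neutral, and put $h=|H_u|^2$. Let $\tilde H_u$ be the conjugate doublet and define $H'=\sin\beta\,H_d-\cos\beta\,\tilde H_u$. By the minimization conditions, the quadratic Higgs terms, including $\mu^2$, equal

$$
m_A^2|H'|^2-\tfrac12m_Z^2|\cos2\beta|\,(h-|H_d|^2). \tag{18}
$$

**$D$-terms.** Keep only $\frac12g'^2D_Y^2+\frac12g^2D_3^2$, where $D_Y=\sum Y|\phi|^2$ and $D_3=\sum T_3|\phi|^2$. Expand about the vacuum values $D_Y=-D_3=X_0/2$, with $X_0=v^2|\cos2\beta|$.

The constant term is the vacuum energy $V_{\rm EW}$. The linear term at least cancels the second term of Eq. (18), and it lowers each sfermion squared mass by at most $m_Z^2/2$. By the Cauchy–Schwarz inequality, the quadratic term is at least $\lambda(X-X_0)^2$, where $X=\frac32D_Y-\frac12D_3$. The charges that enter $X$ are:

| $H_u^0$ | $\tilde u_L$ | $\tilde d_L$ | $D$ | $E$ | $U$ | $\tilde\nu,\ H_d^0$ | $\tilde e_L,\ H_d^-$ |
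|---|---|---|---|---|---|---|---|
| $1$ | $0$ | $\frac12$ | $\frac12$ | $\frac32$ | $-1$ | $-1$ | $-\frac12$ |

Define

$$
Z=\tfrac12\left(|\tilde d_L|^2+|D|^2+|\tilde e_L|^2+|E|^2\right),\qquad n=|L|^2+|U|^2+\frac{2|H'|^2}{\sin^2\beta}.
$$

Since $|H_d|^2\le2h\cot^2\beta+2|H'|^2/\sin^2\beta$, we have

$$
X\ge(1-2\cot^2\beta)\,h+Z-n. \tag{19}
$$

**$F$-terms.** Drop $|F_Q|^2$, $|F_D|^2$ and $|F_L|^2$, and treat the others as follows.

- The slepton trilinear together with $|F_E|^2$ is at least $-\|A_e\|^2|E|^2$.
- In $|F_{H_u}|^2=|\mu H_d+UY_uQ|^2$, substitute $H_d=\cot\beta\,\tilde H_u+H'/\sin\beta$ in the cross term. The $H'$ part together with $|UY_uQ|^2$ is at least $-\mu^2|H'|^2/\sin^2\beta$. The $\tilde H_u$ part is bounded in modulus by $2\mu\cot\beta\,|U||F_U|$, so together with $|F_U|^2$ it is at least $-\mu^2\cot^2\beta\,|U|^2$.
- Define $a\ge0$ by $ya=|DY_d\tilde d_L|+|EY_e\tilde e_L|$. The sfermion bilinear that interferes with $\mu H_u^0$ in $F_{H_d}$ has modulus $ya'$ for some $0\le a'\le a$. Hence $|F_{H_d}|^2-\mu^2h\ge y^2a'^2-2y\mu\sqrt h\,a'$.

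The definitions of $y$ and $m$ give $Z\ge a$ and

$$
\tilde d_L^\dagger m_Q^2\tilde d_L+D^\dagger m_D^2D+m^2(|L|^2+|E|^2)\ge2m^2a .
$$

Conditions (10) cover the negative terms above and leave $M^2n$. We use $a\ge a'$, rename $a'$ as $a$, and put $\kappa=y\mu$. Then

$$
V-V_{\rm EW}\ge2m^2a+y^2a^2-2\kappa\sqrt h\,a+\lambda(X-X_0)^2+M^2n. \tag{20}
$$

**Small $h$.** If $\kappa\sqrt h\le m^2$, the right-hand side of Eq. (20) is nonnegative.

**Large $h$.** Otherwise $X_0\le v^2\kappa^2h/m^4$, and Eq. (19) gives $X-X_0\ge T-n$ with $T=\gamma h+a$. Minimizing the last two terms of Eq. (20) over $n\ge0$ leaves two cases.

If $T\ge M^2/2\lambda$, these terms are at least

$$
M^2T-M^4/4\lambda\ge M^2T/2\ge\mu^2h .
$$

Then $V-V_{\rm EW}\ge(ya-\mu\sqrt h)^2\ge0$.

If $T<M^2/2\lambda$, they are at least $\lambda T^2$. The arithmetic–geometric mean inequality gives

$$
\lambda T^2+y^2a^2\ge2\gamma ha\left(\lambda+\sqrt{\lambda^2+\lambda y^2}\right).
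$$

Therefore

$$
V-V_{\rm EW}\ge2a\left[m^2-\kappa\sqrt h+\gamma\left(\lambda+\sqrt{\lambda^2+\lambda y^2}\right)h\right].
$$

The bracket is a quadratic in $\sqrt h$, and by Eq. (11) its discriminant is not positive. ∎

### A.2 Solution of the boundary conditions

We have $t_\Lambda=5.30$ and $t_G=28.32$, with

$$
\alpha_a^{-1}(\Lambda)=(50.43,\ 31.16,\ 16.43),\qquad\alpha_a^{-1}(M_G)=(26.25,\ 27.49,\ 27.42).
$$

Let $j_f=y_f^2/8\pi^2$ and $J_f=\int_0^{t_G}j_f\,dt$. Define

$$
\Sigma_t=m_Q^2+m_U^2+m_{H_u}^2,\qquad\Sigma_b=m_Q^2+m_D^2+m_{H_d}^2,\qquad\Sigma_\tau=m_L^2+m_E^2+m_{H_d}^2,
$$

using the 33 entries, and let $I_f(t)=\int_0^tj_f(\Sigma_f+A_f^2)\,dt'$. Without an argument, $I_f$ means $I_f(t_G)$.

**Hypercharge term.** Summing Eq. (7) with hypercharge weights gives $d(S/\alpha_1)/dt=\frac{33}5(\Lambda^2/4\pi^2)\,\sigma$ above $\Lambda$, and zero below. Since $\int_{t_\Lambda}^{t_G}\sigma\,dt=1.576$,

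$$
\xi=-17.1-0.0483\,S(M_G).
$$

$SU(5)$ implies $S(M_G)=(m_{H_u}^2-m_{H_d}^2)(M_G)$. Running the Higgs masses down gives

$$
S(M_G)=3I_t-3I_b-I_\tau-\xi-(m_{H_d}^2-m_{H_u}^2)(Q_0).
$$

The last difference is $15.96$. Eliminating $S(M_G)$ yields the expression for $z$ in Eq. (9).

**Yukawa couplings.** The bounds $y_b^2\le0.42\,y_t^2$ and $y_\tau\le0.31$ hold at $Q_0$. They persist, because

$$
16\pi^2\frac{d}{dt}\ln\frac{y_b}{y_t}=5(y_b^2-y_t^2)+y_\tau^2+\tfrac25g_1^2,\qquad16\pi^2\frac d{dt}\ln y_\tau=4y_\tau^2+3y_b^2-3g_2^2-\tfrac95g_1^2
$$

are negative while they hold, with $y_t^2$ staying between $0.2$ and $0.6$.

Comparison with the one-coupling solution [21] then gives $j_t\le j_t(0)\,\Phi/\Theta$, where

$$
\Phi=\Big[\frac{\alpha_3}{\alpha_3(0)}\Big]^{16/9}\Big[\frac{\alpha_2(0)}{\alpha_2}\Big]^3\Big[\frac{\alpha_1(0)}{\alpha_1}\Big]^{13/99},\qquad\Theta(t)=1-6.42\,j_t(0)\int_0^t\Phi\,dt'.
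$$

The integral equals $4.37$ at $t_\Lambda$ and $12.6$ at $t_G$. So $\Theta(t_\Lambda)=0.789$ and $\Theta(t_G)=0.392$, and

$$
J_t\le0.146,\qquad J_b\le0.0615,\qquad J_\tau\le0.035,\qquad\rho(t)\equiv\exp\Big(6\int_t^{t_G}j_t\,dt'\Big)\le\frac{\Theta(t)}{\Theta(t_G)}. \tag{21}
$$

**Trilinears.** All squark $A$-parameters start from zero at $Q_0$, and $SU(5)$ requires $A_e=A_d$ at $M_G$. For the light families this gives $A_e(Q_0)=0.82$.

For the third family, $A_\tau(Q_0)=0$ leads to $A_\tau<A_b$ at $M_G$, while a large $A_\tau(Q_0)$ leads to the opposite. The solution therefore has $A_\tau(Q_0)>0$, and all three $A_f$ increase with $t$.

The integrated gaugino sources of $A_t$ and $A_b$ are at most $1.13$, and their homogeneous growth factor is at most $1/\Theta(t_G)$. The largest value $\bar A$ of the three $A_f$ thus obeys $\bar A\le(1.13+J_\tau\bar A)/0.392$. Hence $\bar A<3.2$.

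**Scalar masses.** The 33 entries of Eq. (9) are three affine equations for the unknowns at $Q_0$. We consider them on the box

$$
(m_U^2)_{33}\in[9,65],\qquad(m_E^2)_{33}\in[16,155],\qquad(m_L^2)_{33}\in[30,245]. \tag{22}
$$

Here $(m_D^2)_{33}\le101$, so $\Sigma_b(0)\le117$ and $\Sigma_\tau(0)\le415$. Also $8\le\Sigma_t(0)\le(m_U^2)_{33}+0.1$.

Running upward gives

$$
\begin{aligned}
\Sigma_t&=\Sigma_t(0)+6I_t+I_b+k_t,\\
\Sigma_b&=\Sigma_b(0)+I_t+6I_b+I_\tau+k_b,\\
\Sigma_\tau&=\Sigma_\tau(0)+3I_b+4I_\tau+k_\tau,
\end{aligned}
$$

where $k_f(t)$ are the integrated gauge terms of Eq. (7). They satisfy $k_f>-1.6$, $k_b<184$ and $k_\tau<57$. Since every $\Sigma_f(0)$ exceeds $1.6$, all $\Sigma_f$ and $I_f$ stay nonnegative.

Solving the first equation with the integrating factor $\rho$, and dropping the negative gaugino term, gives

$$
6I_t\le[\rho(0)-1]\,[\Sigma_t(0)+I_b+\bar A^2]+\frac{\Lambda^2}{4\pi^2}\int_{t_\Lambda}^{t_G}(\rho-1)\left(\tfrac83\alpha_3^2+\tfrac32\alpha_2^2+\tfrac{13}{30}\alpha_1^2\right)dt .
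$$

Because $\Theta$ is convex, $\rho-1\le1.014\,(t_G-t)/(t_G-t_\Lambda)$ in the integral. Without the factor $\rho-1$, the color term contributes $138.1$ and the electroweak terms $48.5$. The last term is then at most $1.014\,(0.585\times138.1+0.5\times48.5)<107$.

With Eq. (21) we obtain

$$
\begin{aligned}
I_t&\le0.26\,[(m_U^2)_{33}+I_b]+20.6,\\
I_b&\le0.0615\,(312+I_t+6I_b+I_\tau),\\
I_\tau&\le0.035\,(483+3I_b+4I_\tau).
\end{aligned}\tag{23}
$$

These inequalities imply $I_t\le48$, $I_b\le38$ and $I_\tau\le25$.

After substituting $z$, the right-hand sides of the three equations are

$$
\begin{aligned}
R_U&=(m_Q^2)_{33}+30.2-0.873\,(I_t-I_b)-0.042\,I_\tau,\\
R_E&=(m_Q^2)_{33}+64.2+0.873\,I_t+1.127\,I_b-1.958\,I_\tau,\\
R_L&=(m_D^2)_{33}+60.9+0.127\,I_t+1.873\,I_b-1.042\,I_\tau,
\end{aligned}
$$

with $(m_Q^2)_{33}\simeq0.99$. On the whole box, $R_U<64.5$, $16.1<R_E<150$ and $35<R_L<240$. On the face $(m_U^2)_{33}=9$, the first line of Eq. (23) gives $R_U>10$.

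The Poincaré–Miranda theorem now gives a solution inside the box (22). The equations are affine and have no solution on the boundary, so this solution is unique and depends continuously on the parameters.

**Eigenvalues.** The bounds on $I_f$ give $8.4<z<20.5$. The light-family entries of $m_U^2$ and $m_E^2$ therefore exceed $24$ and $58$. The 13 entries of both matrices are at most $(m_Q^2)_{13}\,e^{(J_t+J_b)/2}<0.11$. Hence $m_U^2>8$ and $m_E^2>16$.

The 13 entry of $m_L^2$ is that of $m_D^2$ multiplied by $e^{J_b-J_\tau/2}$. Adding $\Lambda^2s_R^2(e^{2J_b}-1)<13.1$ to the 33 entry restores positivity of the heavy rank-one part. So

$$
m_L^2>46.6+8.4-25-13.1>16,
$$

which completes the derivation of Eq. (17).

## References

[1] H. Georgi and C. Jarlskog, Phys. Lett. B 86 (1979) 297.

[2] W. Buchmüller and D. Wyler, Phys. Lett. B 121 (1983) 321.

[3] L. J. Hall, V. A. Kostelecký and S. Raby, Nucl. Phys. B 267 (1986) 415.

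[4] L. J. Hall, R. Rattazzi and U. Sarid, hep-ph/9306309; R. Hempfling, Phys. Rev. D 49 (1994) 6168; M. Carena, M. Olechowski, S. Pokorski and C. E. M. Wagner, hep-ph/9402253.

[5] J. L. Díaz-Cruz, H. Murayama and A. Pierce, hep-ph/0012275.

[6] Ts. Enkhbat, arXiv:0909.5597.

[7] M. Iskrzyński, arXiv:1408.2165.

[8] B. Bajc, S. Lavignac and T. Mede, arXiv:1509.06680.

[9] M. Iskrzyński and K. Kowalska, arXiv:1412.8651.

[10] N. Arkani-Hamed, H.-C. Cheng and L. J. Hall, Phys. Rev. D 54 (1996) 2242.

[11] S. Dimopoulos and G. F. Giudice, hep-ph/9507282; N. Arkani-Hamed and H. Murayama, hep-ph/9703259; K. Agashe and M. Graesser, hep-ph/9801446.

[12] S. Antusch and V. Maurer, arXiv:1306.6879, Table 2. We rescale the Yukawa couplings to the updated values at $M_Z$ of Ref. [13].

[13] S. Antusch, K. Hinze and S. Saad, arXiv:2510.01312, Section 4.1.

[14] S. Antusch and M. Spinrath, arXiv:0804.0717; A. Crivellin, L. Hofer and J. Rosiek, arXiv:1103.4272.

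[15] H. Komatsu, Phys. Lett. B 215 (1988) 323; J. A. Casas, A. Lleyda and C. Muñoz, hep-ph/9507294.

[16] S. P. Martin and M. T. Vaughn, hep-ph/9311340.

[17] C. Miranda, Boll. Un. Mat. Ital. (2) 3 (1940) 5.

[18] G. Isidori, Y. Nir and G. Perez, arXiv:1002.0900.

[19] E. Bagnaschi, G. F. Giudice, P. Slavich and A. Strumia, arXiv:1407.4081; J. Pardo Vega and G. Villadoro, arXiv:1504.05200.

[20] H. Murayama and A. Pierce, hep-ph/0108104.

[21] L. E. Ibáñez and C. López, Nucl. Phys. B 233 (1984) 511.
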